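# Complete swirling spacetimes with the maximal number of rotational sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit swirling solutions of vacuum General Relativity in every dimension $D\ge5$, with $N=\lfloor(D-1)/2\rfloor$ independent swirl parameters. All these backgrounds are globally hyperbolic and geodesically complete, and their curvature is bounded. In five dimensions they live on $\mathbb R^5$ and contain the known, asymptotically singular, doubly swirling background as a limit. A black hole can be placed in them. For $D\ge6$ they arise from a triple-root limit of the Kerr–NUT metrics. Generic swirl parameters are realised on $\mathbb R^4\times S^{D-4}$, and in even dimensions an open cone of parameters is also realised on $\mathbb R^D$.

## I. Introduction

An axial Ehlers transformation turns Minkowski spacetime into the swirling universe [1, 2],

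$$ds^2=(1+j^2\rho^4)(-dt^2+d\rho^2+dz^2)+\frac{\rho^2}{1+j^2\rho^4}(d\phi+4jz\,dt)^2 .\tag{1.1}$$

This vacuum geometry is smooth, has bounded curvature invariants, and drags inertial frames in opposite senses on the two sides of $z=0$.

Its higher-dimensional counterparts are recent. Viganò [3] studied five-dimensional solutions with one swirl. Barrientos, Cisterna, Herdeiro and Pallikaris [4] obtained two independent swirls from the $SL(3,\mathbb R)$ symmetry of the reduced theory [5]. They also identified two limitations. Their background is geodesically incomplete, because causal geodesics reach a curvature singularity at infinity in finite affine parameter. Moreover, their method gives no globally defined solution with three or more rotational sectors. Ref. [4] asks whether these limitations can be overcome, and Ref. [3] asks specifically for $\lfloor(D-1)/2\rfloor$ independent swirl parameters.

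We answer both questions. Let $N=\lfloor(D-1)/2\rfloor$, the number of rotation planes of $D$-dimensional Minkowski spacetime. We construct analytic, stationary vacuum metrics with $N$ commuting rotations, each with a regular axis and its own swirl parameter $j_a$, in the following cases.

| Dimension | Manifold | Prescribed $(j_1,\dots,j_N)$ |
|---|---|---|
| $D=5$ | $\mathbb R^5$ | arbitrary |
| $D\ge6$ | $\mathbb R^4\times S^{D-4}$ | moduli nonzero and pairwise distinct |
| $D\ge6$ even | $\mathbb R^D$ | as in the previous row, with the largest modulus exceeding the sum of the others |

**Each of these spacetimes is globally hyperbolic and geodesically complete, and has bounded curvature.** Completeness includes spacelike geodesics. Bounded curvature means that the Riemann components in the orthonormal frames of zero-angular-momentum observers (ZAMOs) are uniformly bounded. All polynomial invariants of the Riemann tensor are then bounded too.

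Several ingredients come from earlier work. In five dimensions we apply the transformation of [4] to the Kaluza–Klein monopole [6]. For $D\ge6$ we start from the Kerr–NUT metrics [7, 8]. The local metric we obtain is a Lorentzian continuation of a member of the class of Houri, Oota and Yasui [9], with a flat two-dimensional base. That (1.1) arises when three horizons merge was shown for accelerating black holes in [10]. Near-horizon limits and axes of Kerr–NUT metrics were studied in [11], and continuations of Taub–NUT metrics with a single fibre circle in [12]. Our use of interlacing coordinates on unbounded ranges follows an idea used for complete Kähler metrics on $\mathbb C^n$ in [13]. The contributions here are the five-dimensional solutions and, for $D\ge6$, the smooth global branches, their completeness and their range of swirl parameters.

Section II collects the tools. Sections III and IV treat the five-dimensional background and black hole, Section V treats $D\ge6$, and Section VI lists what remains open. Two calculations are placed in appendices.

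## II. Preliminaries

### A. Ehlers transformation of a static seed

Let $f_{ab}\,d\phi_a d\phi_b+(\det f)^{-1}\mathbf h$ be a five-dimensional vacuum metric, with $f$ positive definite and with both $f$ and the three-metric $\mathbf h$ independent of the angles. For constant $j=(j_1,j_2)^T$, set $v=(\det f)fj$ and $\Lambda^2=1+j^Tv$. The Ehlers transformation [5], as written in Sec. II of [4], gives the vacuum metric

$$f'_{ab}(d\phi_a+\mathcal A_a)(d\phi_b+\mathcal A_b)+\frac{\Lambda^2}{\det f}\mathbf h,\qquad f'=f-\frac{vv^T}{\Lambda^2\det f}.$$

Here $d\mathcal A=-\Lambda^2(\det f)^{-1}f'^{-1}\star d(v/\Lambda^2)$, with $\star$ the Hodge dual of $\mathbf h$. Because $f'^{-1}=f^{-1}+(\det f)jj^T$ and $f'^{-1}v=\Lambda^2(\det f)j$, the terms nonlinear in $j$ cancel:

$$d\mathcal A=-\star\big(f^{-1}df+d\ln\det f\big)j .\tag{2.1}$$

### B. Kerr–NUT metrics

Write $D=2n+2+\varepsilon$ with $\varepsilon\in\{0,1\}$, so that $N=n+\varepsilon$. Take coordinates $x_0,\dots,x_n$ and $\psi_0,\dots,\psi_N$, and define

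$$y_\mu=x_\mu^2,\qquad \hat U_\mu=\prod_{\nu\ne\mu}(y_\mu-y_\nu),\qquad \Psi(y)=\sum_{i=0}^N(-y)^{N-i}\partial_{\psi_i}.$$

For a polynomial $\mathcal P$ of degree at most $N$ and constants $b_\mu$, put

$$G(x)=x^{-1-\varepsilon}\,\mathcal P(x^2),\qquad X_\mu=x_\mu^{1-\varepsilon}\big(G(x_\mu)-b_\mu\big).$$

We use two results of Ref. [8], Secs. 2.1 and 3.1. First, the metric with inverse

$$g^{-1}=\sum_{\mu=0}^n\frac1{\hat U_\mu}\left[X_\mu\partial_{x_\mu}^2+\frac{\Psi(y_\mu)^2}{y_\mu^{2\varepsilon}X_\mu}\right]+\varepsilon\,\frac{(-1)^{n+1}\Psi(0)^2}{\mathcal P(0)\,y_0\cdots y_n}\tag{2.2}$$

is Ricci flat. Squares of vectors denote tensor squares, and the last term is absent when $\varepsilon=0$.

Second, let $\mathcal V=\sum_\mu b_\mu x_\mu^{1-\varepsilon}/\hat U_\mu$. In the orthonormal frame displayed by (2.2), every Riemann component is a constant multiple of one of

$$\partial_\mu^2\mathcal V,\qquad\frac{x_\mu\partial_\mu\mathcal V-x_\nu\partial_\nu\mathcal V}{y_\mu-y_\nu},\qquad\frac{x_\nu\partial_\mu\mathcal V-x_\mu\partial_\nu\mathcal V}{y_\mu-y_\nu},\qquad\varepsilon\frac{\partial_\mu\mathcal V}{x_\mu}.\tag{2.3}$$

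Both statements are algebraic identities, so they also hold for complex coordinates and parameters.

### C. A completeness criterion

All our backgrounds have the form

$$ds^2=-\Lambda^2dt^2+\bar g\,\big|_{d\phi_a\to\Theta_a},\qquad\Theta_a=d\phi_a+\omega_a\,dt,\tag{2.4}$$

on $\mathbb R\times S$. Here $\bar g$ is a Riemannian metric on $S$, and $\bar g,\Lambda,\omega_a$ are independent of $t$ and $\phi_a$. The ZAMOs have angular velocities $-\omega_a$.

Suppose that $\inf\Lambda>0$, and that $S$ carries a smooth, proper, rotation-invariant function $\varrho\ge1$ with

$$|d\varrho|_{\bar g}\le C,\qquad\Lambda|d\varrho|_{\bar g}\le C\varrho,\qquad|\omega_a|\le C\varrho.\tag{2.5}$$

Then the spacetime is geodesically complete and globally hyperbolic.

To prove this, let $\mathbf v$ be the projection of a curve's velocity to $S$, plus $\dot t\,\omega_a\partial_{\phi_a}$. A geodesic with squared norm $-\kappa$, energy $E$ and angular momenta $L_a$ satisfies

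$$\Lambda^2\dot t=E+\omega_aL_a,\qquad|\mathbf v|_{\bar g}^2=\Lambda^2\dot t^2-\kappa.$$

Hence $|\mathbf v|\le C'\varrho$ and $|\dot\varrho|=|d\varrho(\mathbf v)|\le C''\varrho$. On a bounded affine interval, $\varrho$, $\dot t$ and $\mathbf v$ therefore stay bounded. The geodesic remains in a compact subset of the tangent bundle and can be extended.

A causal curve can be parametrised by $t$, and then $|\mathbf v|\le\Lambda$, so $|d\varrho/dt|\le C\varrho$. On a bounded $t$-interval it stays in a compact set with bounded speed, and so has endpoints. Every inextendible causal curve thus meets each slice of constant $t$ exactly once.

## III. The five-dimensional swirling monopole

### A. The background geometry

Let $(r_a,\phi_a)$ be polar coordinates on two orthogonal planes. Put $r^2=r_1^2+r_2^2$, $\rho=r_1r_2$ and $H=1+kr^2$, with $k>0$. The Kaluza–Klein monopole is $-dt^2+g_{\rm TN}$, where the Taub–NUT metric on $\mathbb R^4$ is

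$$g_{\rm TN}=H(dr_1^2+dr_2^2)+f,\qquad f=\frac{r_1^2d\phi_1^2+r_2^2d\phi_2^2+k(1+H)\rho^2(d\phi_1-d\phi_2)^2}{H}.$$

Note that $\det f=\rho^2$. Define $K=j_a\partial_{\phi_a}$ and $P=f(K,K)$. The transformed metric is

$$ds^2=\Lambda^2\big[-dt^2+H(dr_1^2+dr_2^2)\big]+f_{ab}\Theta_a\Theta_b-\frac{\rho^2}{\Lambda^2}(j_af_{ab}\Theta_b)^2,\qquad\Lambda^2=1+\rho^2P.\tag{3.1}$$

Equation (2.1), integrated in Appendix A, gives

$$\begin{aligned}\omega_1&=j_1(2r_2^2-r_1^2)-\frac{kr_2^2}{H}(j_1r_1^2+j_2r_2^2),\\ \omega_2&=j_2(r_2^2-2r_1^2)+\frac{kr_1^2}{H}(j_1r_1^2+j_2r_2^2).\end{aligned}\tag{3.2}$$

At $k=0$ this is exactly the doubly swirling background of [4]. For every $k$, the dragging agrees with that of [4] to quadratic order at the origin.

The inverse spatial metric is

$$\bar g^{-1}=\Lambda^{-2}\Big[g_{\rm TN}^{-1}+P\,(\operatorname{adj}f)^{ab}\partial_{\phi_a}\partial_{\phi_b}\Big]+\rho^2K^2.\tag{3.3}$$

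The first term in the bracket is analytic and positive definite on $\mathbb R^4$. The other terms are analytic and nonnegative. So (3.1) is analytic on $\mathbb R^5$, with regular axes for $2\pi$-periodic angles.

### B. Geodesic completeness

Take $\varrho=1+r^2$. Then $\Lambda\ge1$ and $\Lambda|d\varrho|_{\bar g}=2r/\sqrt H\le2/\sqrt k$, while (3.2) gives $|\omega_a|\le C\varrho$. Conditions (2.5) hold, so the spacetime is geodesically complete and globally hyperbolic.

The geodesics on the axis $r_1=0$ show the mechanism. They obey

$$H\dot r^2=(E+j_2L_2r^2)^2-\kappa-HL_2^2/r^2.$$

For $k=0$ and $j_2L_2\ne0$, one has $|\dot r|\sim|j_2L_2|r^2$, which is the incompleteness found in [4]. For $k>0$, one has $|\dot r|\sim|j_2L_2|r/\sqrt k$, and infinity lies at infinite affine parameter.

### C. Asymptotic structure and curvature

The singularities of [4] are directional, so we need a bound that is uniform in direction. Define

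$$z=\tfrac12(r_1^2-r_2^2),\quad s=r^2=2\sqrt{\rho^2+z^2},\quad V=k+\frac1s,\quad A=\frac zs,\quad\phi=\phi_1-\phi_2,\quad\psi=\tfrac12(\phi_1+\phi_2).$$

Then

$$g_{\rm TN}=V(d\rho^2+dz^2+\rho^2d\phi^2)+V^{-1}(d\psi+A\,d\phi)^2.$$

Regard $(\rho,\phi,z)$ as cylindrical coordinates on $\mathbb R^3$. For $s\ge1$, the $l$-th Cartesian derivatives of $V^{\pm1}$ and $A$ are $O(s^{-l})$, and those of $\omega_a$ are $O(s^{1-l})$. The region $\rho,|z|\le1$ is spatially compact, which leaves two cases.

*Near the axes.* For $\rho\le1$ and $z\ge1$, use the coordinates $(\rho\cos\phi,\rho\sin\phi,z,\phi_1)$. For $z\le-1$, use $\phi_2$ in place of $\phi_1$. In these coordinates $g_{\rm TN}^{\pm1}$, $\partial_{\phi_a}$, $f_{ab}$ and $\Lambda^{\pm1}$ are bounded together with all their derivatives. By (3.3), so is $\bar g^{\pm1}$. The derivatives of $\omega_a$ are bounded, and its value at any chosen point can be removed by a shift $\phi_a\to\phi_a+\text{const}\cdot t$. The curvature is therefore uniformly bounded here.

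*Away from the axes.* For $\rho\ge1$, say that a function has order $d$ if its $l$-th derivatives in $(\rho,z)$ are $O(\rho^{d-l})$, uniformly in $z$. If $K=0$, the metric is the monopole, whose curvature is bounded. Otherwise, choose unimodular linear combinations $\varphi_1,\varphi_2$ of the angles such that $K=\partial_{\varphi_1}$, and write

$$f=P(d\varphi_1+Q\,d\varphi_2)^2+\rho^2P^{-1}d\varphi_2^2.$$

Set $\eta=1$ if $j_1\ne j_2$, and $\eta=0$ otherwise. From

$$P=V\rho^2(j_1-j_2)^2+V^{-1}\big[\tfrac12(j_1+j_2)+A(j_1-j_2)\big]^2$$

we see that $P^{\pm1}$ has order $\pm2\eta$ and $\Lambda^{\pm1}$ has order $\pm(1+\eta)$. Likewise $PQ=f(K,\partial_{\varphi_2})$ has order $2\eta$, so $Q$ has order $0$.

With tildes referring to the new angles, a ZAMO coframe is

$$\Lambda\,dt,\quad\Lambda\sqrt V\,d\rho,\quad\Lambda\sqrt V\,dz,\quad\frac{\sqrt P}{\Lambda}(\tilde\Theta_1+Q\tilde\Theta_2),\quad\frac{\rho}{\sqrt P}\tilde\Theta_2.$$

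Its structure functions are $(\Lambda\sqrt V)^{-1}$ times combinations of

$$\partial\ln\Lambda,\ \ \partial\ln V,\ \ \partial\ln P,\ \ \partial\ln\rho,\qquad\frac{P\,\partial Q}{\rho\Lambda},\qquad\frac{\sqrt P(\partial\tilde\omega_1+Q\,\partial\tilde\omega_2)}{\Lambda^2},\qquad\frac{\rho\,\partial\tilde\omega_2}{\Lambda\sqrt P}.$$

The logarithmic derivatives have order $-1$. The other three have orders $\eta-3$, $-2-\eta$ and $-2\eta$. So every structure function has order at most $-1$. The Riemann components are sums of products of two structure functions and of their frame derivatives, and are therefore $O(\rho^{-2})$.

The curvature is thus bounded on all of $\mathbb R^5$, for every $k>0$ and all $j_1,j_2$.

## IV. The five-dimensional swirling black hole

The same calculation applies to the neutral squashed Kaluza–Klein black hole [14]. Put $r_1=r\sin\theta$, $r_2=r\cos\theta$, $F=1-m/r^2$ and $c^2=1+km$. The seed is

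$$-F\,dt^2+H\Big(\frac{dr^2}F+r^2d\theta^2\Big)+f,\qquad f=V\rho^2d\phi^2+\frac{c^2}V(d\psi+A\,d\phi)^2.\tag{4.1}$$

By Appendix A, its transform is

$$ds^2=\Lambda^2\Big[-F\,dt^2+H\Big(\frac{dr^2}F+r^2d\theta^2\Big)\Big]+f_{ab}\Theta_a\Theta_b-\frac{c^2\rho^2}{\Lambda^2}(j_af_{ab}\Theta_b)^2.\tag{4.2}$$

Here $\Lambda^2=1+c^2\rho^2j^Tfj$ and $\Theta_a=d\phi_a+cF\omega_a\,dt$, with $\omega_a$ given by (3.2).

Setting $m=0$ returns (3.1), and setting $k=0$ returns the swirling Schwarzschild–Tangherlini solution of [4]. The axes are regular by the argument of (3.3). The form $F\,dt$ is smooth in the Kruskal coordinates of the seed, so $r=\sqrt m$ is a regular Killing horizon. Its area is $2\pi^2c^2m^{3/2}$, and its temperature with respect to $\partial_t$ is $(2\pi c\sqrt m)^{-1}$. Neither depends on the swirls.

## V. Higher-dimensional swirling backgrounds

### A. The triple-root limit

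Let $n\ge2$. Choose $\mathcal P$ so that, for some $\gamma>0$ and some polynomial $R$ of degree $N-2$,

$$G'(x)=\frac{(x^2+\gamma^2)^2R(x^2)}{x^{2+\varepsilon}}.\tag{5.1}$$

Let $\Phi(y)$ be a polynomial of degree $N-1$ whose coefficients form a constant basis of the span of $\partial_{\phi_1},\dots,\partial_{\phi_N}$. In (2.2), substitute

$$x_0=i(\gamma+\lambda z),\qquad b_0=G(i\gamma)+(-1)^n(i\gamma)^{\varepsilon-1}\lambda^2,\qquad\Psi(y)=(y+\gamma^2)\Phi(y)+\lambda\gamma^{2\varepsilon}\partial_t.$$

For $\lambda\ne0$, the last relation is an invertible linear change of Killing coordinates. By (5.1),

$$X_0=(-1)^{n+1}\lambda^2+O(\lambda^3),\qquad\Psi(y_0)=\lambda\gamma^{2\varepsilon}(\partial_t-zJ)+O(\lambda^2),$$

where $J=2\gamma^{1-2\varepsilon}\Phi(-\gamma^2)$. As $\lambda\to0$, each term of (2.2) converges locally with all derivatives, and the limit is

$$g^{-1}=\frac{\partial_z^2-(\partial_t-zJ)^2}{W}+h^{-1},\qquad W=\prod_{\mu=1}^n(y_\mu+\gamma^2),$$

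$$h^{-1}=\sum_{\mu=1}^n\frac1{U_\mu}\left[Z_\mu\partial_{x_\mu}^2+\frac{\Phi(y_\mu)^2}{y_\mu^{2\varepsilon}Z_\mu}\right]+\varepsilon\,\frac{(-1)^n\gamma^2\,\Phi(0)^2}{\mathcal P(0)\,y_1\cdots y_n}.\tag{5.2}$$

Here $Z_\mu=X_\mu/(y_\mu+\gamma^2)$, and $U_\mu$ is $\hat U_\mu$ without the factor $\nu=0$. The limit is real and Ricci flat.

Rescale $t$ and $z$ so that $\Lambda^2\propto W$ equals one at a chosen point. The metric becomes

$$ds^2=\Lambda^2(-dt^2+dz^2)+h\,\big|_{d\phi_a\to d\phi_a+j_az\,dt},\qquad j_a\partial_{\phi_a}\propto J.\tag{5.3}$$

This is the form of (1.1), with a Riemannian manifold $(\Sigma,h)$ in place of the $(\rho,\phi)$ plane. Every sector reverses its dragging across $z=0$. No swirl can be removed by shifting the angles, since $d\Theta_a=j_a\,dz\wedge dt$.

### B. Two global branches

Each branch is specified by $N$ simple zeros $\alpha_a$ of the functions $Z_\mu$.

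*Euclidean branch* ($\varepsilon=0$). Take $b_1=\dots=b_n=b$. Require the common function $X$ to be positive at large $x$, and its zeros in $[-1,\infty)$ to be exactly the simple zeros $\alpha_1=-1$ and $1<\alpha_2<\dots<\alpha_n$. The coordinate ranges are

$$\alpha_1\le x_1\le\alpha_2\le\dots\le\alpha_n\le x_n.$$

Define radii by

$$1-\sum_a\frac{r_a^2}{x-\alpha_a}=\frac{\prod_\mu(x-x_\mu)}{\prod_a(x-\alpha_a)}.$$

These are Jacobi elliptic coordinates, and each $r_a$ covers $[0,\infty)$. Thus $\Sigma=\mathbb R^{2n}$.

*Spherical branch.* Take $0<\alpha_1<\dots<\alpha_{N-1}<\alpha_N=1$ and $B>0$, and set

$$\mathcal P(y)=(y+B)\prod_{a=1}^{N-1}(y-\alpha_a^2),\qquad b_1=\dots=b_{n-1}=0,\qquad b_n=G(1).\tag{5.4}$$

By Rolle's theorem, all $N-2$ zeros of $R$ lie between $\alpha_1^2$ and $\alpha_{N-1}^2$. Hence $Z_n$ has a simple zero at $1$ and is positive beyond it.

Put $\alpha_0=0$. Let $x_n\ge1$, and let $y_1,\dots,y_{n-1}$ interlace the $n$ numbers $\alpha_\varepsilon^2,\dots,\alpha_{N-1}^2$. Define

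$$\sum_{a=\varepsilon}^{N-1}\frac{r_a^2}{y-\alpha_a^2}=\frac{\prod_{\mu<n}(y-y_\mu)}{\prod_{a=\varepsilon}^{N-1}(y-\alpha_a^2)},\qquad r_N^2=x_n-1.$$

In even dimensions, $r_0$ is a Cartesian coordinate of either sign, with no angle attached. Since $\sum_{a<N}r_a^2=1$, we have $\Sigma=S^{D-4}\times\mathbb R^2$.

In both branches, $Z_\mu$ and $U_\mu$ have sign $(-1)^{n-\mu}$ in the interior of the ranges. When the last term of (5.2) is present, it is positive. So $h$ is positive definite in the interior.

We fix the $2\pi$-periodic angles by interpolation at the distinct nodes $\alpha_a^2$:

$$\Phi(\alpha_a^2)=\tfrac12\alpha_a^{2\varepsilon}Z'(\alpha_a)\,\partial_{\phi_a}=\frac{(\alpha_a^2+\gamma^2)R(\alpha_a^2)}{2\alpha_a}\,\partial_{\phi_a}.\tag{5.5}$$

Here $Z$ is the function that vanishes at $\alpha_a$.

### C. Regularity of the axes

Group the coordinates into blocks that share the same function $Z$. The Euclidean branch has one block, with variables $w_\mu=x_\mu$. The spherical branch has the block $w_\mu=y_\mu$ for $\mu<n$, and the block $w_n=x_n$. Let $\hat\alpha_a$ be the value of $w$ at $x=\alpha_a$.

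Within a block, $r_a^2$ is a constant multiple of $\prod_\mu(w_\mu-\hat\alpha_a)$. Symmetric polynomials in the $w_\mu$ are polynomials in the $r_a^2$, and

$$\partial_{w_\mu}=\frac12\sum_a\frac{D_a}{w_\mu-\hat\alpha_a},\qquad D_a=r_a\partial_{r_a}.$$

The normalisation (5.5) makes the poles of the two terms in the bracket of (5.2) have equal coefficients. As a function of $w=w_\mu$, that bracket is therefore

$$\sum_a\frac{c_a}{w-\hat\alpha_a}\big(D_a^2+\partial_{\phi_a}^2\big)+T(w).$$

The $c_a$ are constants, and $\partial_{\phi_0}=0$. The tensor $T$ is quadratic in the analytic vector fields $D_a$ and $\partial_{\phi_a}$. Its coefficients are rational in $w$ and have no pole in the range of the block.

Let $\mathcal F$ be any such coefficient. The sum $\sum_\mu\mathcal F(w_\mu)/U_\mu$ over the block is symmetric, and has at most simple poles at $w_\mu=w_\nu$. A symmetric rational function cannot have a simple pole there, so these poles cancel. The remaining denominators do not vanish. They are those of $\mathcal F$, together with

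- $x_\mu+x_\nu\ge\alpha_2-1$ in the Euclidean branch;
- $y_n-y_\mu\ge1-\alpha_{N-1}^2$ in the spherical branch.

The sum is thus an analytic function of the $r_a^2$.

For $\mathcal F=(w-\hat\alpha_a)^{-1}$, the same argument gives an analytic function divided by $r_a^2$. This factor cancels, because $D_a^2+\partial_{\phi_a}^2$ is $r_a^2$ times the flat inverse metric of the $a$-th plane (or line, for $a=0$). The last term of (5.2) is analytic, because all $y_\mu>0$ when $\varepsilon=1$. Hence $h^{-1}$ is analytic on all of $\Sigma$, and so is $W$.

It remains to exclude degeneracy. Evaluating the Vandermonde determinants in (5.2) gives

$$\mathrm{vol}_h\propto\prod_{\mu<\nu}(y_\nu-y_\mu)\prod_\mu x_\mu^\varepsilon\;d^nx\,d^N\phi.$$

The Jacobian from the $w_\mu$ to the $r_a^2$ is proportional to the Vandermonde determinant of the block. Relative to the standard volume form of $\Sigma$, the density of $\mathrm{vol}_h$ is therefore a constant times

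$$\prod_{\mu<\nu}(x_\mu+x_\nu)\quad\text{(Euclidean)},\qquad x_n^\varepsilon U_n\quad\text{(spherical)}.$$

Both are finite and positive everywhere. So $h$ is an analytic Riemannian metric on $\Sigma$, including the axes and their intersections.

### D. Completeness and curvature

The coordinate $x_n$ is proper on $\Sigma$, and the other $x_\mu$ are bounded. At large $x_n$, both $Z_n$ and $U_n$ grow as $x_n^{2n-2}$. Hence $|dx_n|_h^2=Z_n/U_n$ is bounded there. Also $\inf\Lambda>0$ and $\Lambda\le Cx_n$.

Let $\tilde x\ge0$ be a smooth invariant function equal to $x_n$ outside a compact set. Then $\varrho=\sqrt{1+z^2}+\tilde x$ satisfies (2.5). The spacetime is geodesically complete and globally hyperbolic.

The frame of (2.2) converges to a ZAMO frame of (5.3), up to a factor $i$ in the time leg. The Riemann components are therefore given by (2.3), evaluated at $x_0=i\gamma$ and $b_0=G(i\gamma)$.

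The function $\mathcal V$ is symmetric in the variables of each block, so it has no poles at $w_\mu=w_\nu$. For $\mu,\nu$ in one block, the numerators in (2.3) are antisymmetric and cancel the factor $w_\mu-w_\nu$ in the denominator. In the spherical block this uses

$$x_\nu\partial_\mu-x_\mu\partial_\nu=2x_\mu x_\nu(\partial_{y_\mu}-\partial_{y_\nu}).$$

The surviving denominators are products of $y_\mu+\gamma^2$, of the nonvanishing factors $x_\mu+x_\nu$ or $y_n-y_\mu$ listed above, and, for $\varepsilon=1$, of the positive $x_\mu$. Finally, $\mathcal V$ and all the expressions (2.3) have degree at most $-2$ in $x_n$. Thus

$$R_{ABCD}=O(x_n^{-2}),$$

uniformly in all other coordinates. The curvature is bounded, and decays in every transverse direction.

### E. Rotational structure

Lagrange interpolation of (5.5) at $y=-\gamma^2$ shows that, up to a common nonzero factor, $j_a$ equals

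$$\hat\jmath_a=\frac{R(\alpha_a^2)}{\alpha_a\prod_{b\ne a}(\alpha_a^2-\alpha_b^2)}.\tag{5.6}$$

Since $\deg R=N-2$, these numbers satisfy

$$\sum_a\alpha_a\hat\jmath_a=0.\tag{5.7}$$

A homothety rescales all the $j_a$ together, and $\phi_a\to-\phi_a$ reverses one of them. It therefore suffices to realise prescribed ratios of the moduli. Appendix B proves that both branches exist, and that they realise all the ratios stated in the Introduction.

In the Euclidean branch, the $\hat\jmath_a$ with $a\ge2$ have a common sign and $\alpha_a>1$. By (5.7), the condition $|j_1|>\sum_{a\ge2}|j_a|$ is thus also necessary for that branch. Sending all swirls to zero at fixed ratios magnifies the origin of $\Sigma$ and gives Minkowski spacetime.

Two examples are especially simple. On $\mathbb R^6$, with $\alpha=|j_1/j_2|>1$, take

$$X=x^4+6\gamma^2x^2-3\gamma^4-bx,\qquad\gamma^2=\alpha+(1+\alpha)\sqrt{\alpha/3},$$

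and fix $b$ by $X(-1)=0$. Then $X(\alpha)=0$ as well.

On $\mathbb R^4\times S^3$, after rescaling $x$ so that $\gamma=1$, three swirls are carried by

$$X_\mu=\frac{(1+x_\mu^2)^3}{x_\mu^2}-\beta_\mu,\qquad\frac{27}4<\beta_1<\beta_2.$$

Here $x_1$ runs between the two positive zeros of $X_1$, and $x_2$ runs beyond the larger positive zero of $X_2$.

## VI. Closing remarks

Neither the singular asymptotics nor the restriction to two sectors found in [4] is intrinsic to swirling spacetimes. Complete vacuum backgrounds with bounded curvature and $\lfloor(D-1)/2\rfloor$ independent swirls exist in every dimension $D\ge5$. Three sectors occur already in seven dimensions. On $\mathbb R^8$ they occupy three orthogonal planes over the full range $r_a\in[0,\infty)$. In five dimensions, the regular solutions have Kaluza–Klein seeds, and the singular solution of [4] is their limit $k\to0$.

Three cases are not settled here.

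- For odd $D\ge7$, our solutions with $N$ swirls have a sphere factor. On $\mathbb R^D$ we reach only $N-1$ swirls, by adding a flat line to the Euclidean branch.
- For $D\ge6$, we have not treated equal moduli or, on $\mathbb R^D$, parameters outside the stated cone.
- We have no black holes in the backgrounds with $D\ge6$.

## Appendix A: Integration of the five-dimensional dragging

We use the seed (4.1), which has $\det f=c^2\rho^2$ and $\rho^2=s^2(\frac14-A^2)$. The case $m=0$ gives Section III.

Write $\mathcal A=\omega'dt$. Up to the sign of $t$, equation (2.1) becomes

$$d\omega'=c\,\mathcal D\big(f^{-1}df+d\ln\rho^2\big)j.$$

Here $\mathcal D$ is $\rho\sqrt F$ times the Hodge dual of $dr^2/F+r^2d\theta^2$, so that

$$\mathcal D\,ds=-Fs^2dA,\qquad\mathcal D\,dA=(\tfrac14-A^2)\,ds.$$

In the basis $(\phi,\psi)$, with $\mathcal S=c^2dA/(V\rho)^2$,

$$f^{-1}df=\begin{pmatrix}d\ln(V\rho^2)+A\mathcal S&\mathcal S\\ dA-A\,d\ln(V^2\rho^2)-A^2\mathcal S&-d\ln V-A\mathcal S\end{pmatrix}.$$

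The three identities

$$\mathcal D\,d\ln V=\frac FV\,dA,\qquad\mathcal D\,d\ln\rho^2=-2\,d(FsA),\qquad\mathcal D\mathcal S=d(F/V)$$

make every entry exact. Integration gives

$$\begin{pmatrix}\omega'_\phi\\ \omega'_\psi\end{pmatrix}=cFs\begin{pmatrix}A/H-4A&1/H\\ \frac14+A^2-A^2/H&-A/H-2A\end{pmatrix}\begin{pmatrix}j_1-j_2\\ \frac12(j_1+j_2)\end{pmatrix}.$$

Then $\omega'_{1,2}=\omega'_\psi\pm\frac12\omega'_\phi$ equals $cF\omega_{1,2}$, with $\omega_a$ as in (3.2).

## Appendix B: Realising prescribed swirls

Throughout, the $j_a$ are positive and pairwise distinct. The roots $\alpha_a$ are put in increasing order by relabelling at the end.

### 1. Euclidean branch

Assume $\delta=j_1-\sum_{a\ge2}j_a>0$. For $\xi$ in the simplex $\{\xi_a\ge0,\ \sum_{a\ge2}\xi_a=1\}$, put

$$\alpha_a=1+\delta\,\xi_a/j_a,\qquad\text{so that}\qquad\sum_{a\ge2}\alpha_aj_a=j_1.$$

Let $\alpha_-$ and $\alpha_+$ be the least and greatest of these numbers. For $\tau\in[0,1]$, put $e(y)=[\tau+(1-\tau)y]^2$. For $0<\tau<1$, this is proportional to $(y+\gamma^2)^2$ with $\gamma^2=\tau/(1-\tau)$.

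Let $G$ be the odd primitive of $e(x^2)R(x^2)/x^2$, with $\deg R\le n-2$. Require $X=x(G-b)$ to be divisible by $\prod_{a\ge2}(x-\alpha_a)$. These are $n-1$ linear conditions on the $n$ unknowns $(R,b)$.

Any nonzero solution has $R\ne0$. By Rolle's theorem, $R(x^2)$ then has $n-2$ zeros in $[\alpha_-,\alpha_+]$, counted with multiplicity. So $\deg R=n-2$, and the solution with $R$ monic is unique and continuous in $(\xi,\tau)$. The same zero count gives

$$X=q(x)\prod_{a\ge2}(x-\alpha_a),\qquad q>0\ \text{ on }(0,\infty),\qquad(-1)^nG'>0\ \text{ for }0<|x|<\alpha_-.$$

Define $Y=(-1)^nX(-1)=(-1)^n[G(1)+b]$, where $b=G(\alpha_-)$.

- At $\tau=0$, we have $G(0)=0$, so $Y>0$.
- At $\tau=1$, the polynomial $X$ has at most $n$ monomials and $n-1$ positive zeros. By Descartes' rule of signs, its coefficients alternate. Its constant term is $-R(0)$, so its linear coefficient $-b$ has the sign of $R(0)$, which is $(-1)^n$. Thus $(-1)^nG(1)\le(-1)^nb<0$, and $Y<0$.

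Now define the positive continuous functions

$$\sigma_a=\frac{2\alpha_a\,q(\alpha_a)}{e(\alpha_a^2)(\alpha_a+1)\prod_{b\ge2}(\alpha_a+\alpha_b)},\qquad a\ge2.$$

Map $\xi_a$ to $\sigma_a/\sum_b\sigma_b$, and map $\tau$ to the point of $[0,1]$ nearest to $\tau+Y$. Brouwer's theorem gives a fixed point. There all $\xi_a$ are positive, and the signs of $Y$ at the endpoints force $0<\tau<1$ and $Y=0$.

If $\alpha_a=\alpha_b$ at the fixed point, then $\sigma_a=\sigma_b$. This gives $\xi_a=\xi_b$ and hence $j_a=j_b$. So the roots are distinct. Moreover $X(0)=-\tau^2R(0)\ne0$, and $G'\ne0$ on $[-1,0)$. Therefore $-1$ is a simple zero of $X$, and the only zero in $[-1,0]$. The data define a Euclidean branch.

Finally, comparing two expressions for $X'(\alpha_a)$,

$$\frac{e(\alpha_a^2)R(\alpha_a^2)}{\alpha_a}=q(\alpha_a)\prod_{b\ge2,\,b\ne a}(\alpha_a-\alpha_b),$$

turns (5.6) into $\hat\jmath_a\propto\sigma_a/(\alpha_a-1)\propto j_a$ for $a\ge2$. By (5.7), $\hat\jmath_1=\sum_{a\ge2}\alpha_a\hat\jmath_a$ is the same multiple of $j_1$.

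### 2. Spherical branch

Take any $\alpha_1,\dots,\alpha_{N-1}\in(0,1)$. Sums below run over $1\le a<N$. Put

$$p=\frac{1+\varepsilon}2,\qquad u_a=\frac{\gamma^2}{\gamma^2+\alpha_a^2},\qquad B=\gamma^2\Big(1+\frac1v\Big).$$

Condition (5.1) holds if the first two $y$-derivatives of $\ln G$ vanish at $y=-\gamma^2$. For (5.4), this means

$$v=\sum u_a-p,\qquad v^2+\sum u_a^2=p.\tag{B.1}$$

Define $v$ by the first equation. Each $u_a$ increases with $\gamma$, so $v^2+\sum u_a^2$ is strictly increasing where $v\ge0$. It is less than $p$ when $v=0$, and exceeds $p$ as $\gamma\to\infty$, since $N-1>p$. Hence (B.1) has a unique solution with $v>0$, and it depends continuously on the $\alpha_a$.

For distinct roots, (5.6) gives

$$\alpha_a\hat\jmath_a=-\frac{2\sigma_a}{1-\alpha_a^2},\qquad\sigma_a=\frac{\alpha_a^2(\alpha_a^2+B)}{(\alpha_a^2+\gamma^2)^2}=(1-u_a)\Big(1+\frac{u_a}v\Big).$$

We need two estimates, valid whether or not the roots are distinct:

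$$\sum\sigma_a=N-p,\qquad\sigma_a\ge\tfrac16\alpha_a^{2/3}.\tag{B.2}$$

The first follows directly from (B.1). For the second, put $\ell=\sqrt{1-u_a}$. Since $v^2\le1-u_a^2\le2\ell^2$,

$$\sigma_a\ge\ell^2+\frac{\ell(1-\ell^2)}{\sqrt2}\ge\frac{\ell}{\sqrt2}.$$

This suffices if $\ell>1/4$. If $\ell\le1/4$, then $u_a^2>1/2$, so $p=1$ and $N\ge3$. There is then another index $b<N$, and (B.1) gives $u_b\le\sqrt2\,\ell<1/2$. Hence

$$\frac{\alpha_a^2u_a}{\ell^2}=\gamma^2\le\frac{u_b}{1-u_b}\le2\sqrt2\,\ell.$$

Thus $\alpha_a^2\le4\ell^3$, which proves (B.2).

Label the swirls so that $j_N$ is the smallest. For $\xi$ in the interior of the simplex, put $\alpha_a=j_N\xi_a/j_a$. These numbers are bounded away from $1$, and $\sum\alpha_aj_a=j_N$. Consider the continuous map

$$\xi_a\longmapsto\xi'_a=\frac{\sigma_a/(1-\alpha_a^2)}{\sum_b\sigma_b/(1-\alpha_b^2)}.$$

By (B.2), $\xi'_a\ge C\xi_a^{2/3}$, with $C>0$ depending only on the $j_a$. For small $\delta>0$, the map therefore preserves the compact convex set $\{\xi_a\ge\delta,\ \sum\xi_a=1\}$, and has a fixed point.

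The roots at the fixed point are distinct, by the same argument as in the Euclidean branch. There $\alpha_a|\hat\jmath_a|\propto\xi_a\propto\alpha_aj_a$ for $a<N$. By (5.7), $\hat\jmath_N=\sum\alpha_a|\hat\jmath_a|$ is the same multiple of $j_N$. This realises the prescribed ratios.
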